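# Uniqueness, width and stability of quasi-one-dimensional dipolar quantum droplets at every atom number, and their pinning in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum droplets of the quasi-one-dimensional extended Gross–Pitaevskii equation with attractive dipole–dipole interaction, using no trial function. Without a lattice, droplets exist if and only if the total mean-field coupling is attractive. There is then exactly one for each atom number. It is log-concave and orbitally stable, and it satisfies the Vakhitov–Kolokolov criterion strictly. The distance between any two quantiles of its density decreases strictly with the dipolar strength. These results follow from a comparison principle for the density as a function of the enclosed mass. Stable ground states persist in optical lattices. In a weak lattice we determine their position and oscillation frequency. For almost every lattice wave number, the preferred position alternates infinitely often between minima and maxima as the atom number grows.

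## I. Introduction

A quantum droplet (QD) is a dilute self-bound state of a Bose gas in which the repulsive Lee–Huang–Yang (LHY) term arrests mean-field collapse [1, 2]. Such states have been observed in dipolar gases [3] and in mixtures [4].

In a tight tube the dipole–dipole interaction (DDI) becomes a one-dimensional kernel with an $|x|^{-3}$ tail [5, 6]. Edmonds, Bland and Parker computed the corresponding QDs numerically [7]. Rigorous work has treated neighbouring problems:

- Ground states exist in three dimensions at large norm [8].
- Trapped quasi-one-dimensional ground states are unique when the energy is convex in the density [9], a regime without self-binding.
- Uniqueness and nondegeneracy hold for competing local powers [10]. They were recently proved for the Choquard equation [11, 12], which has a homogeneous kernel and no competing local term.
- For general attractive kernels, uniqueness at fixed mass is known in aggregation–diffusion models [13], which have no quantum pressure.

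None of these results covers a dipolar kernel together with contact and LHY terms in the self-bound regime.

An optical lattice (OL) pins a droplet. For binary mixtures, Kartashov and Zezyulin found numerically that on-site and inter-site QDs repeatedly exchange stability [14]. Siddik and Sekh [15] treated dipolar QDs with a super-Gaussian trial function. They reported a width that grows with the DDI, Vakhitov–Kolokolov (VK) stability [16] only below a norm of about 50 (60 in an OL), and a frequency of oscillation about the lattice minimum.

Our aim is to settle these questions for the full equation of Ref. [15], with the sign of the dipolar coupling used there. We classify all nodeless droplets without a lattice and prove that stability has no upper threshold in norm. We also show that the width *decreases* with the DDI, and that a ground state may sit on a lattice maximum.

The method is to write the density as a function of the enclosed mass. This variable is familiar from Schrödinger variational problems [17] and from the theory of log-concave measures [18]. We combine it with the concave-envelope idea of Alvarez, Lasry and Lions [19] and a sweeping argument. The new ingredients are three monotonicity properties of the nonlocal term in this variable (Lemma 2).

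Section II sets up the model, constructs ground states and derives the equation in the mass variable. Section III treats QDs without a lattice, Section IV treats OLs, and Section V concludes.

## II. Theoretical formulation

The dimensionless equation is

$$
i\psi_t=-\tfrac12\psi_{xx}+V\psi-g|\psi|^2\psi+g_1|\psi|^3\psi-U\,(K*|\psi|^2)\psi ,\qquad V=V_0\cos^2\eta x, \tag{1}
$$

with the dipolar kernel

$$
K(x)=\sqrt{2\pi}\,(1+x^2)e^{x^2/2}\operatorname{erfc}\frac{|x|}{\sqrt2}-2|x|=2\int_0^\infty q^2e^{-q^2/2-q|x|}\,dq . \tag{2}
$$

The second form follows by differentiating $\int_0^\infty e^{-q^2/2-qx}dq=\sqrt{\pi/2}\,e^{x^2/2}\operatorname{erfc}(x/\sqrt2)$ twice. Equation (1) is Eq. (7) of Ref. [15] without the axial trap, with $g=g_{\rm e}$ and $U=U_{\rm dd}$. The contact part of the DDI is included in $g$. Throughout,

$$g\in\mathbb R,\qquad g_1>0,\qquad U>0,\qquad V_0\ge0 .$$

By (2), $K>0$, $\int K=4$ and $K\sim4|x|^{-3}$. The function $J=-K'$ on $(0,\infty)$ is positive, bounded and decreasing, and $\int_0^\infty zJ(z)\,dz=2$.

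Equation (1) is globally well posed in $H^1$ [20]. It conserves the norm $N=\int|\psi|^2$ and the energy

$$
E[\psi]=\int\Big(\tfrac12|\psi_x|^2+V|\psi|^2-\tfrac g2|\psi|^4+\tfrac25g_1|\psi|^5-\tfrac U2|\psi|^2\,K*|\psi|^2\Big)dx .
$$

By a *droplet* we mean a positive $u\in H^1(\mathbb R)$ that solves, for some $\mu\in\mathbb R$,

$$
-\tfrac12u''+(V+W)u=\mu u,\qquad W=f(n)-UK*n,\qquad n=u^2,\qquad f(n)=-gn+g_1n^{3/2}. \tag{3}
$$

Then $u\in H^4$, and $W\to0$ at infinity. The linearized operators are

$$
L_-=-\tfrac12\partial_x^2+V+W-\mu,\qquad L_+v=L_-v+2nf'(n)v-2Uu\,K*(uv).
$$

A *ground state* minimizes $E$ at fixed $N$. Replacing $\psi$ by $|\psi|$ shows that a ground state is a droplet times a constant phase. A set of states is *orbitally stable* if solutions starting sufficiently near it in $H^1$ stay near it for all time.

We first construct ground states. Let $d=\pi/\eta$. Let $\varphi>0$ be the $d$-periodic eigenfunction of $-\frac12\partial_x^2+V$ at the bottom $\epsilon_0$ of the spectrum, with cell average $\overline{\varphi^2}=1$. Put

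$$
G=g+4U,\qquad G_V=g\,\overline{\varphi^4}+U\,\overline{\varphi^2\,K*\varphi^2}.
$$

Thus $G_V=G$ at $V_0=0$, and $G_V\to G$ as $V_0\to0$. If $g\ge0$, then $G_V>0$ at every depth.

**Proposition 1.** *Let $G_V>0$. Every droplet has $\mu<\epsilon_0$ and decays exponentially. For every $N>0$, each minimizing sequence has a subsequence that converges in $H^1$ after lattice translations. Hence ground states exist and form an orbitally stable set.*

*Proof.* We follow the concentration-compactness scheme [21].

*Decay.* Put $v=u/\varphi$ and $w=\varphi^2v'/v$. Then

$$
w'=2(W+\epsilon_0-\mu)\varphi^2-w^2/\varphi^2 . \tag{4}
$$

If $\mu>\epsilon_0$, then $w$ blows up at a finite $x$, which is impossible.

Suppose $\mu=\epsilon_0$. Since $W\to0$ and $w$ does not blow up, (4) forces $w\to0$ as $x\to\infty$. So $v(x+z)/v(x)\to1$ locally uniformly in $z$. Using $K>0$, we get

$$\int_x^{x+d}W\varphi^2\le-(G_Vd+o(1))\,v(x)^2<0 .$$

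By (4), $w(x+d)<w(x)$ for all large $x$. Together with $w\to0$ this gives $w>0$, which contradicts $v\to0$. Hence $\mu<\epsilon_0$. Now (4) and $v\to0$ give $w\le-\delta<0$ for large $x$. The left tail is treated in the same way.

*Binding.* Let $\mathcal E(N)$ be the infimum of $E-\epsilon_0N$ at norm $N$. It is continuous and subadditive. It is negative, because the state $\sqrt\varepsilon\,\varphi(x)\chi(\varepsilon x)$ with $\chi\in C_c^\infty$ gives $-\frac\varepsilon2G_V\int\chi^4+o(\varepsilon)$.

Suppose that ground states of norms $N_1,N_2$ exist, with densities $n_1,n_2$. Take the trial state $(n_1+n_2(\cdot-R))^{1/2}$, with $R\in d\mathbb Z$ large. Its kinetic energy is at most the sum of the two kinetic energies. The local cross terms are $O(e^{-cR})$, while the dipolar cross term is at most $-cR^{-3}$. Therefore

$$
\mathcal E(N_1+N_2)<\mathcal E(N_1)+\mathcal E(N_2). \tag{5}
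$$

*Compactness.* A minimizing sequence is bounded in $H^1$. It cannot tend to zero uniformly, since $\mathcal E(N)<0$. After lattice translations it has a nonzero weak limit, of norm $N_1$. The energy splits into that of the limit and that of the remainder [22]. By subadditivity, the limit is a ground state, the remainder is minimizing, and $\mathcal E(N)=\mathcal E(N_1)+\mathcal E(N-N_1)$.

If $N_1<N$, the same argument for the remainder gives a ground state of norm $N_2>0$ with

$$\mathcal E(N)=\mathcal E(N_1)+\mathcal E(N_2)+\mathcal E(N-N_1-N_2).$$

This contradicts (5) and subadditivity. So $N_1=N$, and convergence of the energies gives convergence in $H^1$. Stability follows from the conservation laws by the Cazenave–Lions argument [23]. ∎

For the rest of this section and in Section III we set $V_0=0$.

A *profile* is a Lipschitz function $r$ on an interval $[\alpha,\beta]$ that is positive inside and zero at the ends. We extend it by zero. The map $x=\int^m ds/r(s)$ takes $(\alpha,\beta)$ onto $\mathbb R$. It defines a density $n(x)=r(m)$, unique up to translation, for which $dm=n\,dx$ and

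$$r'(m)=(\ln n)_x .$$

In particular, $r$ is concave exactly when $n$ is log-concave. Define

$$
S[r](m)=\int_\alpha^m\!ds\int_m^\beta\!dt\;J\Big(\int_s^t\frac{d\tau}{r(\tau)}\Big)=\iint_{y<x<z}J(z-y)\,n(y)n(z)\,dy\,dz, \tag{6}
$$

$$
T[r]=\frac{S[r]}{r^2}=\int_0^\infty\!\!\int_0^\infty J(a+b)\,\frac{n(x-a)}{n(x)}\,\frac{n(x+b)}{n(x)}\,da\,db, \tag{7}
$$

$$
F[r]=\tfrac g2-\tfrac35g_1\sqrt r+U\,T[r],\qquad \Pi[r]=r^2F[r]. \tag{8}
$$

The quantity $S$ is the dipolar attraction across the point $x$. Since $0\le S\le J(0)(m-\alpha)(\beta-m)$, the function $\Pi$ is continuous on $[\alpha,\beta]$ and vanishes at the ends. Differentiating (6) gives $S_x=n\,(K*n)_x$. Hence, for every profile,

$$
\Pi_x=-n\,W_x . \tag{9}
$$

**Lemma 1.** *For a droplet of norm $N$, put $m=\int_{-\infty}^xn$ and $r(m)=n(x)$. Then $r$ is a profile on $[0,N]$, it is $C^2$ inside, and*

$$
-\tfrac14\,r''=F[r]. \tag{10}
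$$

*Proof.* The function $w=u'/u$ solves $w'=2(W-\mu)-w^2$ on all of $\mathbb R$. It is therefore bounded, since otherwise it would blow up forwards or backwards. As $r'=2w$, the function $r$ is Lipschitz.

For any real $u\in H^4$, set

$$\mathcal R=-\tfrac12u''+(W-\mu)u,\qquad \mathcal B=-\tfrac12(uu''-u'^2)-\Pi,$$

with $\Pi=\frac g2n^2-\frac35g_1n^{5/2}+US$ and $S$ given by the last expression in (6). By (9),

$$
\mathcal B_x=u\,\mathcal R_x-u_x\mathcal R . \tag{11}
$$

For a droplet, $\mathcal R=0$ and $\mathcal B\to0$ at infinity, so $\mathcal B=0$. Finally $uu''-u'^2=\frac12r^2r''$, so $\mathcal B=r^2(-\frac14r''-F[r])$. ∎

The chemical potential has dropped out of (10), and the norm has become the length of the interval.

**Lemma 2.**

*(a) If $q\le r$ are profiles and $q(m)=r(m)>0$, then $T[q](m)\le T[r](m)$.*

*(b) If $r$ is a concave profile, $0<c<\max r$ and $q=(r-c)_+$, then $T[q]\ge T[r]$ wherever $q>0$.*

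*(c) If a concave profile $r$ is affine on $[m_1,m_2]$, then $\Pi[r]\ge\min\{\Pi[r](m_1),\Pi[r](m_2)\}$ on that interval.*

*Proof.* (a) Passing from $q$ to $r$ in (6) enlarges the domain of integration and reduces the argument of the decreasing function $J$.

(b) Fix $m$ with $q(m)>0$, and place it at $x=0$ for both densities $n_r$ and $n_q$. The mass labels at position $b\ge0$ solve $M_r'=r(M_r)$ and $M_q'=q(M_q)$, both starting from $m$. Since $q\le r$, we have $M_q\le M_r$. The one-sided derivative $r'$ is nonincreasing, and it equals $q'$ where $q>0$. Hence

$$
\ln\frac{n_r(b)}{n_r(0)}=\int_0^br'(M_r(\zeta))\,d\zeta\le\int_0^br'(M_q(\zeta))\,d\zeta=\ln\frac{n_q(b)}{n_q(0)} .
$$

By reflection, the same inequality holds at negative positions. Now use (7).

(c) Equation (9) reads $\Pi_m=-rW_m$, where

$$
W_m=f'(r)\,r'-U\int_0^\infty J(z)\Big[\frac{n(x+z)}{n(x)}-\frac{n(x-z)}{n(x)}\Big]dz .
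$$

The first term is nondecreasing on $(m_1,m_2)$, because $f$ is convex and $r$ is affine. The bracket is nonincreasing in $x$, because $n$ is log-concave. So $W_m$ is nondecreasing, and $\Pi_m$ can change sign only from positive to negative. ∎

## III. QDs in a dipolar condensate without a lattice

We begin with the comparison principle. It assumes no symmetry and no minimizing property.

**Theorem 1.** *Let $r_1,r_2$ be the profiles of droplets whose norms and couplings satisfy*

$$
N_1\le N_2,\qquad g^{(1)}\le g^{(2)},\qquad g_1^{(1)}\ge g_1^{(2)},\qquad U^{(1)}\le U^{(2)} .
$$

*Then $r_1$ is concave and $r_1\le r_2$. If any of the four inequalities is strict, then $r_1<r_2$ on $(0,N_1)$.*

*Proof.* Write $F_i,\Pi_i$ for (8) with the $i$-th couplings. Let $\bar r$ be the least concave majorant of $r_1$ on $[0,N_1]$. It is a profile, since $r_1\le C\min(m,N_1-m)$.

At an interior contact point, where $\bar r=r_1$, a supporting line touches $r_1$ from above. Thus $r_1''\le0$ there, and Lemma 2(a) gives

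$$
F_1[\bar r]\ge F_1[r_1]=-\tfrac14r_1''\ge0 . \tag{12}
$$

On each component of $\{\bar r>r_1\}$, the function $\bar r$ is affine. The ends of the component are contact points or ends of $[0,N_1]$, so $\Pi_1[\bar r]\ge0$ at both. Lemma 2(c) now gives

$$
F_1[\bar r]\ge0\quad\text{on }\{\bar r>r_1\}. \tag{13}
$$

Suppose that $c=\max(\bar r-r_2)>0$, attained at $m_0$. Then $m_0\in(0,N_1)$. The profile $q=(\bar r-c)_+$ satisfies $q\le r_2$ and $q(m_0)=r_2(m_0)>0$. By Lemma 2(a) and (b),

$$T[r_2]\ge T[q]\ge T[\bar r]\quad\text{at }m_0 .$$

Also $r_2(m_0)<\bar r(m_0)$, so the LHY term in (8) makes the following inequality strict:

$$
-\tfrac14r_2''(m_0)=F_2[r_2](m_0)>F_1[\bar r](m_0). \tag{14}
$$

If $m_0$ is a contact point, then $r_2-r_1$ has a minimum at $m_0$. So $r_2''\ge r_1''$ there, and (14) contradicts (12). Otherwise $\bar r$ is affine near $m_0$. Then $r_2''(m_0)\ge0$, and (14) contradicts (13).

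Hence $r_1\le\bar r\le r_2$. Applying this conclusion with $r_2=r_1$ shows that $r_1=\bar r$ is concave.

Finally, suppose that $r_1=r_2$ at an interior point. Then $r_2''\ge r_1''$ there, so $F_2[r_2]\le F_1[r_1]$. But each of the three terms of $F_2[r_2]$ is at least the corresponding term of $F_1[r_1]$. One of them is strictly larger if a coupling differs, or, by (6), if $N_2>N_1$. ∎

The stability analysis needs a linearized version of this argument.

**Lemma 3.** *Let $u$ be a droplet. If a real $v\in H^2$ satisfies $L_+v=\lambda u$ and $\langle u,v\rangle=0$, then $v$ is a multiple of $u'$, and $\lambda=0$.*

*Proof.* By the equation, $v\in H^4$. Let a dot denote the first variation under $u\to u+\varepsilon v$ at fixed $x$, so that $\dot n=2uv$ and $\dot{\mathcal R}=\lambda u$. Linearizing (11) gives $\dot{\mathcal B}_x=0$. Since $\dot{\mathcal B}$ vanishes at infinity, $\dot{\mathcal B}=0$.

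Put $\Xi=\int_{-\infty}^x\dot n$ and $\xi=-\Xi/n$. The condition $\langle u,v\rangle=0$ says that $\Xi$ vanishes at both ends. The variation at fixed $m$ is $D\phi=\dot\phi+\xi\phi_x$, and it commutes with $\partial_m=n^{-1}\partial_x$. The function

$$h=Dn=\dot n-r'\,\Xi=-n\,\xi_x$$

is continuous on $[0,N]$ and vanishes at the ends. From $D(\mathcal B/n^2)=0$ we obtain

$$
-\tfrac14h_{mm}+\frac{3g_1}{10\sqrt r}\,h=\frac U{r^2}\Big(DS-\frac{2S}{r}\,h\Big). \tag{15}
$$

Insert $\dot n=-(n\xi)_x$ in the variation of (6) and integrate by parts. The terms at $x$ cancel $\xi S_x$, and those at infinity vanish with $\Xi$. Since $\xi(z)-\xi(y)=-\int_y^zh/n$, the result is

$$
DS=\iint_{y<x<z}|J'(z-y)|\,n(y)n(z)\Big(\int_y^z\frac hn\,d\zeta\Big)dy\,dz . \tag{16}
$$

We claim that

$$
\iint_{y<x<z}|J'(z-y)|\,n(y)n(z)\Big(\int_y^z\frac{d\zeta}n\Big)dy\,dz\le\frac{2S(x)}{n(x)} . \tag{17}
$$

Split the inner integral at $x$, and put $B(z)=n(z)\int_x^zd\zeta/n$ for $z>x$. By Theorem 1, $n'/n$ is nonincreasing. Therefore

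$$
B'(z)=1+n'(z)\int_x^z\frac{d\zeta}{n}\le1+n(z)\int_x^z\frac{n'}{n^2}\,d\zeta=\frac{n(z)}{n(x)} .
$$

Integrate by parts on $[x,R]$, drop the nonpositive boundary term, and let $R\to\infty$. This gives

$$\int_x^\infty|J'(z-y)|B(z)\,dz\le\frac1{n(x)}\int_x^\infty J(z-y)n(z)\,dz .$$

So the part $\int_x^z$ contributes at most $S/n$ to (17). By reflection, so does the part $\int_y^x$. This proves the claim.

At a positive maximum of $h$, the left side of (15) is positive, while (16) and (17) make the right side nonpositive. Hence $h\le0$. The same holds for $-h$, so $h=0$. Then $\xi$ is constant and $v=-\xi u'$. Since $L_+u'=0$, we get $\lambda=0$. ∎

For $G>0$ define

$$
n_*=\Big(\frac{5G}{6g_1}\Big)^2,\qquad \mu_*=-\frac{Gn_*}{6}=-\frac{25\,G^3}{216\,g_1^2}.
$$

**Theorem 2.** *If $G\le0$, there is no droplet. If $G>0$, the following hold for every $N>0$.*

*(i) Up to translation there is exactly one droplet $u_N$ of norm $N$. It is log-concave and can be taken even. It is the ground state, and its orbit $\{e^{i\theta}u_N(\cdot-y)\}$ is orbitally stable.*

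*(ii) The operator $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $u_N'$.*

*(iii) The family $u_N$ is $C^1$ in $N$, and $d\mu/dN<0$. As $N$ runs from $0$ to $\infty$, $\mu$ decreases from $0$ to $\mu_*$, and the peak density increases to $n_*$.*

*(iv) At fixed $N$, the distance between any two quantiles of the density, and the rms width, decrease strictly when $U$ or $g$ increases or when $g_1$ decreases.*

*Proof.* At a maximum of $n$, (7) gives $T<\int_0^\infty zJ\,dz=2$. There (10) gives

$$0\le F<\tfrac G2-\tfrac35g_1\sqrt{\max n}.$$

So a droplet can exist only if $G>0$, and then $\max n<n_*$.

(i) Theorem 1, applied in both directions, shows that two droplets of equal norm have the same concave profile. They are therefore translates of each other. Comparing a droplet with its mirror image gives evenness. Proposition 1 supplies a ground state and its stability.

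(ii) Since $\mu<0$, the essential spectrum $[-\mu,\infty)$ of $L_+$ is positive. Since $u$ is a ground state, $L_+\ge0$ on $u^\perp$. Since $K>0$ and $u'$ changes sign,

$$\langle|u'|,L_+|u'|\rangle<\langle u',L_+u'\rangle=0 .$$

So there is exactly one negative eigenvalue. Call its eigenfunction $e$.

Let $v\in\ker L_+$. If $\langle u,v\rangle\ne0$, then some $e+tv$ lies in $u^\perp$ and makes the quadratic form negative, which is impossible. Thus $v\perp u$, and Lemma 3 shows that $v$ is a multiple of $u'$.

(iii) By (ii), $L_+$ is invertible on even functions. Put $p=L_+^{-1}u$. Lemma 3 gives $\langle p,u\rangle\neq0$. Choosing $t$ so that $e+tp\perp u$, we find

$$
0\le\langle e+tp,L_+(e+tp)\rangle=\langle e,L_+e\rangle-\frac{\langle e,u\rangle^2}{\langle p,u\rangle}.
$$

Hence $\langle p,u\rangle<0$.

The implicit function theorem gives a $C^1$ curve of even solutions with $\partial_\mu u=p$. These solutions are positive, since each continues the simple, isolated lowest eigenfunction of $L_-$. Along the curve, $dN/d\mu=2\langle p,u\rangle<0$. By (i), the curve coincides with $u_N$.

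For the limits we use $\mathcal E'(N)=\mu$ and $\int n\,K*n\le4\int n^2$. The inequality $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$ gives $-G^2N^3/8\le\mathcal E(N)<0$. So $\mu\to0$ as $N\to0$.

Next, the function $\varepsilon(\rho)=-\frac G2\rho+\frac25g_1\rho^{3/2}$ decreases on $[0,n_*]$ to its minimum $\mu_*$. Therefore

$$
\frac{\mathcal E(N)}N\ge\frac1N\int_0^N\varepsilon(r)\,dm\ge\varepsilon(\max n)\ge\mu_* .
$$

A long plateau of density $n_*$ with fixed smooth edges has energy $\mu_*N+o(N)$. Hence $\mathcal E(N)/N\to\mu_*$. It follows that $\mu\to\mu_*$ and $\max n\to n_*$. The peak density is increasing by Theorem 1.

(iv) The distance between the labels $m<m'$ is $\ell(m,m')=\int_m^{m'}ds/r$. The squared rms width is $(2N^2)^{-1}\iint\ell^2\,dm\,dm'$. Both decrease strictly by Theorem 1. ∎

We record one consequence for later use. The function $w=u'/u$ is monotone and bounded, so its equation gives $w^2\to-2\mu$ at infinity. Hence

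$$
r'(0)=\sqrt{-8\mu}<\sqrt{-8\mu_*}. \tag{18}
$$

Theorem 2 corrects two conclusions of Ref. [15]. First, the instability reported above $N\approx50$ for $g=4.75$ and $g_1=0.75$ does not occur in Eq. (1). Second, at fixed $g$ and $g_1$ the DDI narrows the droplet. The variational calculation of Ref. [15] replaces the kernel $-K$ by $+2|x|^{-3}$, whereas (2) gives $-K\sim-4|x|^{-3}$. The widening found there therefore refers to a repulsive tail.

## IV. QDs in optical lattices

When $g\ge0$, as in Ref. [15], Proposition 1 gives an orbitally stable set of ground states for every norm, depth and lattice period. In a weak lattice we can identify this set. Let

$$\hat n_N(k)=\int u_N(x)^2\cos kx\,dx$$

be the form factor of the even droplet of Theorem 2. Pinning by a form factor is familiar from collective-coordinate theory [24] and from perturbation theory for nondegenerate waves [25]. The classification in Section III lets us apply it to the true ground state.

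**Theorem 3.** *Let $G>0$, and fix $N$ and $\eta$ with $\hat n_N(2\eta)\ne0$. For all sufficiently small $V_0>0$, the ground state is unique up to phase and lattice translations. It is even about a minimum of $V$ if $\hat n_N(2\eta)>0$, and about a maximum if $\hat n_N(2\eta)<0$. Each translate is orbitally stable up to phase alone. Its lowest odd Bogoliubov frequency satisfies*

$$
\Omega^2=\frac{2\eta^2V_0}{N}\,|\hat n_N(2\eta)|+o(V_0). \tag{19}
$$

*Proof.* *Position.* Let $u_j$ be positive ground states for depths $V_0=\delta_j\to0$. They exist by Proposition 1, and they form a minimizing sequence for the problem without a lattice. After lattice translations, a subsequence converges in $H^1$ to some $u=u_N(\cdot-x_0)$. By (3), $\mu_j\to\mu$ and the convergence holds in $H^2$.

Comparing the energy of $u_j$ with that of $u_N(\cdot-y)$ shows that $y=x_0$ minimizes

$$
\int\cos^2(\eta x)\,u_N(x-y)^2\,dx=\tfrac N2+\tfrac12\hat n_N(2\eta)\cos2\eta y .
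$$

Thus $\cos2\eta x_0=-\operatorname{sgn}\hat n_N(2\eta)$. This fixes $x_0$ modulo $d$, as stated.

*Uniqueness.* Suppose that distinct positive ground states $u_j,\tilde u_j$ converge to the same $u$. Divide $(u_j-\tilde u_j,\ \mu_j-\tilde\mu_j)$ by its norm in $H^2\times\mathbb R$, and call the result $(v_j,\lambda_j)$. Subtracting the equations and the norm constraints gives

$$L_+v_j-\lambda_ju\to0\ \text{ in }L^2,\qquad \langle u,v_j\rangle\to0 .$$

The operator $L_+:H^2\to L^2$ is Fredholm, so a subsequence converges strongly to a nonzero limit. By Lemma 3, the limit of $v_j$ is a nonzero multiple of $u'$.

Multiplying (3) by the derivative of the solution and integrating gives

$$\int\sin(2\eta x)\,u_j^2=\int\sin(2\eta x)\,\tilde u_j^2=0 .$$

Subtracting, normalizing and passing to the limit yields

$$0=\int\sin(2\eta x)\,(u^2)'\,dx=-2\eta\,\hat n_N(2\eta)\cos2\eta x_0 ,$$

a contradiction. Reflection about $x_0$ preserves $V$, so uniqueness implies evenness.

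The phase orbits of different lattice translates are a fixed positive distance apart. By Proposition 1 and continuity in time, a solution starting near one orbit stays near that orbit.

*Frequency.* Move the origin to $x_0$ and call the ground state $u_V$. The real part $a$ of a perturbation obeys $a_{tt}=-L_-L_+a$. On odd functions $L_-$ is positive, and its inverse is bounded uniformly for small $V_0$. Hence

$$
\Omega^2=\inf_{a\ \rm odd}\frac{\langle a,L_+a\rangle}{\langle a,L_-^{-1}a\rangle}.
$$

Direct calculation gives $L_+u_V'=-V'u_V$ and $L_-(xu_V)=-u_V'$. So the quotient at $a=u_V'$ equals $\Lambda=N^{-1}\int V''u_V^2$. Since $u_V\to u_N$, this has the expansion on the right of (19).

Write a general odd function as $a=\alpha u_V'+a_\perp$, with $a_\perp\perp u_V'$. By Theorem 2(ii) and continuity, $\langle a_\perp,L_+a_\perp\rangle\ge c\|a_\perp\|^2$ for small $V_0$. Therefore

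$$
\langle a,L_+a\rangle\ge\tfrac N2\Lambda\alpha^2-CV_0|\alpha|\,\|a_\perp\|+c\|a_\perp\|^2,
$$

$$
\langle a,L_-^{-1}a\rangle\le\tfrac N2\alpha^2+C|\alpha|\,\|a_\perp\|+C\|a_\perp\|^2 .
$$

As $\Lambda=O(V_0)$, completing the square gives $\Lambda-C'V_0^2\le\Omega^2\le\Lambda$. On the subspace $\alpha=0$ the quotient stays above a fixed positive constant. By the min–max principle, $\Omega^2$ is therefore a simple isolated eigenvalue. ∎

Both signs of the form factor occur, and they alternate indefinitely.

**Theorem 4.** *Let $G>0$. There is a closed set $Z\subset(0,\infty)$, of measure zero and bounded away from $0$, with the following property. For $\eta\notin Z$, the function $N\mapsto\hat n_N(2\eta)$ changes sign at least*

$$\Big(\frac{\eta}{\pi n_*}+o(1)\Big)M$$

*times on $(0,M)$ as $M\to\infty$.*

*Proof.* Let $r_N$ be the profile of $u_N$. For $N>2$ put

$$
Y_N(m)=\int_1^m\frac{ds}{r_N},\qquad R_N=Y_N(N/2),\qquad \Phi_N(k)=\int_0^{N/2}r_N'(m)\,e^{-ikY_N(m)}\,dm .
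$$

The label $m$ lies at $x=Y_N(m)-R_N$. Integration by parts and evenness give

$$
\hat n_N(k)=\frac2k\,\operatorname{Im}\big[e^{ikR_N}\Phi_N(k)\big]. \tag{20}
$$

By Theorem 1, $r_N$ increases with $N$ to a concave function $r_\infty\le n_*$ on $[0,\infty)$. By (18), $r_\infty$ is Lipschitz and $r_\infty(0)=0$. It is nondecreasing, being concave and nonnegative on a half-line. Since $r_\infty(N/2)\ge r_N(N/2)\to n_*$, it tends to $n_*$.

Concavity gives $r_N'\to r_\infty'$ almost everywhere. The nonnegative functions $r_N'\mathbf 1_{(0,N/2)}$ have integrals $r_N(N/2)\to n_*=\int r_\infty'$. By Scheffé's lemma they converge in $L^1$. Hence

$$
\Phi_N(k)\to\Phi(k)=\int_0^\infty r_\infty'\,e^{-ikY_\infty}\,dm,\qquad Y_\infty(m)=\int_1^m\frac{ds}{r_\infty}.
$$

For fixed $m_1$ and large $N$, we have $r_N(m_1)\le r_N<n_*$ on $[m_1,N/2]$. Letting first $N$ and then $m_1$ tend to infinity gives $R_N/N\to1/(2n_*)$.

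If $\Phi(2\eta)\ne0$, the phase $2\eta R_N+\arg\Phi_N(2\eta)$ is continuous for large $N$ and is asymptotic to $\eta N/n_*$. Equation (20) then gives the stated number of sign changes.

It remains to examine $Z=\{\eta>0:\Phi(2\eta)=0\}$. Concavity gives $Y_\infty(m)\ge\ln m/r_\infty(1)$ for $m<1$, and $Y_\infty\ge0$ for $m\ge1$. So $\Phi$ is bounded and continuous on the strip $-r_\infty(1)/2\le\operatorname{Im}k\le0$, and analytic inside it. Also $\Phi(0)=n_*>0$. A bounded analytic function that is not identically zero cannot vanish on a boundary set of positive measure [26]. This proves the claims about $Z$. ∎

Consequently, for $\eta\notin Z$ and any integer $j$, there are norms $N_1<\dots<N_j$ whose ground states, in every sufficiently weak lattice, sit alternately on minima and maxima. The increment $\pi n_*/\eta$ is the norm that fills one lattice period at density $n_*$. This establishes, for dipolar QDs in weak lattices, an alternation of the kind observed numerically for mixtures in Ref. [14].

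## V. Conclusion

For attractive DDI we have classified all nodeless quasi-one-dimensional droplets without a lattice. They exist exactly when $g+4U>0$, and there is then one for each atom number. This droplet is log-concave, nondegenerate and orbitally stable, it satisfies the VK criterion, and it narrows as the dipolar strength grows.

Stable ground states exist at every norm in any lattice with $G_V>0$. In a weak lattice, their position and frequency are determined by the form factor whenever it is nonzero.

We have not treated a repulsive tail ($U<0$) or an axial trap, for which the comparison argument does not apply. In deep lattices we have proved existence and stability of the set of ground states, but not uniqueness. The admissible depth in Theorem 3 depends on $N$.
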